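\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\en}{\mathrm{en}}
\newcommand{\lp}{\mathrm{lp}}
\newcommand{\mm}{\mathrm{mm}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ow}{\triangleleft}

\title{Vertex Cover Reconfiguration above the Linear Programming Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vertex Cover Reconfiguration (VCR) asks whether one vertex cover of a graph $G$ can be turned into another by adding and removing single vertices, while always keeping a vertex cover of size at most $k$. The problem is known to be fixed-parameter tractable in $k$. We show that on all graphs it suffices to parameterize by the \emph{slack} $k-\lp(G)$, where $\lp(G)$ is the optimum of the linear programming relaxation. Our algorithm is randomized and never errs. It rests on a structural theorem: if two covers can be reconfigured at all, then they can be reconfigured so that the number of times each vertex is touched is bounded by a function of the slack. Both results hold more generally for the assignments that violate at most $h$ clauses of a 2-CNF formula, with parameter $h$. In contrast, finding a shortest sequence is \textsf{W[1]}-hard in the slack, even on bipartite graphs.
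\end{abstract}

\section{Introduction}

A reconfiguration problem views the feasible solutions of a search problem as the nodes of a graph, in which two solutions are adjacent when they differ by an elementary change. The basic algorithmic question is whether two given solutions lie in the same component, and the basic structural question is how far apart they can then be~\cite{GKMP,Ito}. For vertex covers of size at most $k$ under vertex additions and removals, the first question is \textsf{PSPACE}-complete~\cite{Ito}. This remains true on graphs of bounded bandwidth when $k$ exceeds the vertex cover number $\vc(G)$ by one~\cite{Wrochna}.

Mouawad et al.~\cite{MNRSS} showed that VCR is fixed-parameter tractable in $k$. Mouawad, Nishimura, Raman and Siebertz~\cite{MNRS} then examined what can be done when the covers are large, by restricting the graph or the length of the sequence. Their results turn on the available capacity. One or two spare vertices suffice on trees and cactus graphs, whereas their hardness proofs force capacity to be freed first, by means of a crown or a smaller cover. Lokshtanov and Mouawad~\cite{LM} later proved that VCR is \textsf{NP}-complete on bipartite graphs, where components have diameter $O(n^4)$.

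For the search problem, large covers are handled by parameterizing above a lower bound. The matching number and the linear programming optimum satisfy $\mm(G)\le\lp(G)\le\vc(G)$, and Vertex Cover is fixed-parameter tractable in $k-\mm(G)$~\cite{RO} and even in $k-\lp(G)$~\cite{LNRRS}. We ask whether the same holds for reconfiguration. The closest earlier work is by Bulteau, Marchand and Ponty~\cite{BMP}, who were motivated by energy barriers in RNA folding. They gave an $n^{O(k-\lp(G))}$-time algorithm for the case where $G$ is bipartite and the two covers are its two sides, and they showed that this case is equivalent to computing directed pathwidth. Algorithms with running times of this form are due to Tamaki~\cite{Tamaki} for directed pathwidth and to Nagamochi~\cite{Nagamochi} for layouts of submodular functions. In all these problems, each element needs to be touched only once. For general graphs we know of no earlier polynomial-time algorithm, and of no polynomial bound on the length of a sequence, for every fixed slack.

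We prove that VCR is solvable in expected time $F(k-\lp(G))\cdot n^{O(1)}$ on all graphs, and that every yes-instance has a sequence that touches each vertex at most $F(k-\lp(G))$ times (Theorem~\ref{thm:main}). The function $F$ is computable but very large, since it comes from repeated use of Ramsey's theorem.

In Section~\ref{sec:rep}, we translate the problem into one about assignments that violate at most $h$ clauses of a 2-CNF formula. Our results hold in this generality; the case $h=0$ was settled by Gopalan et al.~\cite{GKMP}. In Section~\ref{sec:hard}, we show that they do not extend to finding shortest sequences, unless $\textsf{FPT}=\textsf{W[1]}$. Section~\ref{sec:mono} develops the tool we need for sequences that touch each element once. It applies to arbitrary submodular functions, and so also gives a randomized algorithm for directed pathwidth and for a problem of Korhonen and Oum~\cite[Problem~7.1]{KO}. The main difficulty, that a sequence may have to undo its own steps many times, is treated in Section~\ref{sec:fpt}. There we reduce sequences with few alternations between additions and removals to the submodular case, and then prove that few alternations always suffice.

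\section{Preliminaries}

Graphs are finite and simple. We write $\lp(G)$ for the minimum of $\sum_v x_v$ over all $x\ge0$ with $x_u+x_v\ge1$ for every edge $uv$. A vertex is \emph{touched} when it is added or removed. Our problem is the following.

\begin{center}
\begin{tabular}{lp{12cm}}
\toprule
\multicolumn{2}{l}{Vertex cover reconfiguration above LP}\\
{\bf Input}: & A graph $G$, an integer $k$ and vertex covers $S,T$ of size at most $k$\\
{\bf Parameter}: & The slack $k-\lp(G)$\\
{\bf Question}: & Is there a sequence of vertex covers of size at most $k$ from $S$ to $T$ in which consecutive covers differ in one vertex?\\
\bottomrule
\end{tabular}
\end{center}

A function $f:2^U\to\mathbb N\cup\{\infty\}$ is \emph{submodular} if $f(X\cap Y)+f(X\cup Y)\le f(X)+f(Y)$ for all $X,Y$. The \emph{interval} $[X,Y]$ consists of the sets $M$ with $X\subseteq M\subseteq Y$, and its \emph{floor} is the minimum of $f$ on it. If the floor is finite, the minimizers are closed under union and intersection. In algorithms, $f$ is given by an oracle and is finite exactly on the down-sets of a given partial order. The least minimizer, the greatest minimizer and a maximal nested family of minimizers of an interval can then be found in polynomial time~\cite{Schrijver}. We call $X\cap Z$ the \emph{trace} of $X$ on $Z$.

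Fix an integer $h\ge0$. A \emph{chain} from $X$ to $Y$ is a sequence $X=X_0\subseteq\dots\subseteq X_r=Y$ of sets of value at most $h$. It is \emph{exact on $Z$} if each step adds at most one element of $Z$, and \emph{exact} if it is exact on $U$. The next facts are standard. The second is the monotonicity argument of Bienstock and Seymour~\cite{BS}.

\begin{Proposition}\label{prop:uncross}
\begin{enumerate}
\item[(1)] Let $M\in[X,Y]$, and consider a chain from $X$ to $Y$ that is exact on $Z$. If $M$ minimizes $f$ on $[M,Y]$, intersecting its members with $M$ gives a chain from $X$ to $M$. If $M$ minimizes $f$ on $[X,M]$, taking unions with $M$ gives a chain from $M$ to $Y$. Both are exact on $Z$. In particular, the chain can be rerouted through any nested family of minimizers of $[X,Y]$.
\item[(2)] Suppose that a sequence of sets in $[X,Y]$ of value at most $h$ leads from $X$ to $Y$, and that each step adds at most one element of $Z$, with removals unrestricted. Then some chain from $X$ to $Y$ is exact on $Z$.
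\end{enumerate}
\end{Proposition}

\begin{proof}
For (1), each member $W$ satisfies $f(W\cap M)\le f(W)+f(M)-f(W\cup M)\le f(W)$, and unions are symmetric. For (2), choose the sequence to minimize first $\sum_i(f(X_i)+1)$ and then $\sum_i|X_i|$. As $X_i$ could be replaced by $X_{i-1}\cup X_i$, we have $f(X_{i-1}\cup X_i)\ge f(X_i)$. Hence $f(X_{i-1}\cap X_i)\le f(X_{i-1})$. As $X_{i-1}$ could be replaced by this intersection, $X_{i-1}\subseteq X_i$.
\end{proof}

We use Ramsey's theorem in its usual form: if the $r$-subsets of a sufficiently large set are coloured with $c$ colours, then some subset of prescribed size has all its $r$-subsets of one colour. We also need a pigeonhole principle in the style of Brown's lemma~\cite{Brown}. A \emph{range} is a finite nonempty set of consecutive integers.

\begin{Proposition}\label{prop:scales}
For every $c$ and every function $F$ with $F(r)\ge r$, there is an $n$ with the following property. Suppose that $u$ assigns values in $\{0,\dots,c\}$ to the subranges of a range of size $n$, and that $u(I')\ge u(I)$ whenever $I'\subseteq I$. Then, for some $r\ge1$, there is a subrange $I$ of size $F(r)$ all of whose subranges of size $r$ have value $u(I)$.
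\end{Proposition}

\begin{proof}
Let $r_0=1$, $r_{i+1}=F(r_i)$ and $n=r_{c+1}$. A range of size $r_{i+1}$ that fails for $r=r_i$ contains a range of size $r_i$ with a larger value. This cannot happen $c+1$ times in succession.
\end{proof}

All bounds in this paper are computable from the parameters on which they depend.

\section{Representing Covers and Sequences}\label{sec:rep}

A \emph{formula} is a multiset of clauses, each consisting of one literal or of two literals on distinct variables. The \emph{energy} $\en$ of an assignment is the number of clauses it violates. The assignment is \emph{feasible} if its energy is at most $h$. We write an assignment in upper case when viewing it as its set of true variables, and in lower case when viewing it as its set of true literals.

\begin{Proposition}\label{prop:formula}
Let $k\ge\lp(G)$ and $h=2(k-\lp(G))$. In polynomial time, we can construct a formula on $V(G)$ whose feasible assignments are exactly the vertex covers of size at most $k$.
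\end{Proposition}

\begin{proof}
Compute a half-integral maximum fractional matching $y$, which has value $\lp(G)$~\cite{Schrijver}. Let $y(v)$ be its total on the edges at $v$. For each edge $uv$, take $h+1$ copies of $u\vee v$ and $2y_{uv}$ copies of $\neg u\vee\neg v$. For each vertex $v$, take $2(1-y(v))$ copies of $\neg v$. A set that is not a vertex cover is infeasible. A vertex cover $C$ satisfies $\sum_{v\in C}y(v)=\lp(G)+\sum_{uv\in E(G[C])}y_{uv}$, so $\en(C)=2(|C|-\lp(G))$.
\end{proof}

A \emph{walk} is a sequence of feasible assignments in which each step touches at most one variable. It is \emph{monotone} if no variable is touched twice. Let $\dist(x,y)$ be the least number of monotone walks whose concatenation leads from $x$ to $y$. Distances always refer to $\dist$.

For a consistent set of literals $p$, let $x\ow p$ be the assignment obtained from $x$ by making the literals of $p$ true. The implication digraph has arcs $\neg a\to b$ and $\neg b\to a$ for each clause $a\vee b$, where a unit clause $a$ counts as $a\vee a$. Let $\delta(p)$ be the number of arcs leaving $p$. This function is submodular on all sets of literals, and $\delta(x)=2\,\en(x)$. The following inequality is a form of the persistence property of roof duality~\cite{HHS}.

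\begin{Proposition}\label{prop:overwrite}
$\en(x\ow p)\le\en(x)+\delta(p)-\delta(x\cap p)$.
\end{Proposition}

\begin{proof}
Let $q^*=\{a:\neg a\notin q\}$. Then $\delta(q^*)=\delta(q)$, $x\ow p=(x\cup p)\cap p^*$ and $x\cup p\cup p^*=(x\cap p)^*$. Applying submodularity twice gives
\[\delta(x\ow p)\le\delta(x\cup p)+\delta(p)-\delta(x\cap p)\le\delta(x)+2\delta(p)-2\delta(x\cap p).\qedhere\]
\end{proof}

From now on, we negate variables so that the empty assignment is feasible. There are then at most $h$ clauses consisting of two positive literals. Let $K$ be the set of their variables.

\begin{Definition}
Let $L\ge2$ be even and let $Z$ be a set of variables. A \emph{$Z$-zigzag with $L$ phases} is a sequence of feasible assignments in which each step touches at most one variable of $Z$, together with \emph{turning points} $X_0,\dots,X_L$ occurring in this order, where $X_0$ is the first assignment and $X_L$ the last. In phase $t$, which runs from $X_t$ to $X_{t+1}$, variables of $Z$ are only removed if $t$ is even and only added if $t$ is odd. When $Z$ contains all variables, we speak of a \emph{zigzag}.
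\end{Definition}

Thus a $Z$-zigzag may jump freely between feasible assignments with the same trace on $Z$.

Call a monotone walk from $x$ to $y$ \emph{plain} if no clause violated by $x$ or by $y$ contains two touched variables. Its \emph{network} has a source, a sink and a vertex for each literal in $W=y\setminus x$. Every clause that is not satisfied by an untouched literal gives one arc. The tail is $u$ if the clause contains $\neg u$ for some $u\in W$, and the source otherwise. The head is $d$ if the clause contains some $d\in W$, and the sink otherwise. For $M\subseteq W$, the energy of $x\ow M$ is the number of arcs leaving $M\cup\{\text{source}\}$, which is submodular in $M$.

A plain walk is \emph{flat} if both $M=\emptyset$ and $M=W$ minimize this function. By Menger's theorem, its network then has $\en(x)=\en(y)$ arc-disjoint paths from source to sink. We call these paths a \emph{flow}. A zigzag is \emph{elementary} if each of its phases is flat or has at most one step.

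\begin{Lemma}\label{lem:elementary}
Every monotone walk can be replaced by a monotone elementary zigzag with the same ends, whose number of phases is bounded in terms of $h$.
\end{Lemma}

\begin{proof}
Cut out the at most $6h$ steps that touch a variable of $K$ or of a clause violated by one of the ends. The remaining pieces are plain and do not touch $K$. It suffices to divide each of them, after rerouting, into a bounded number of single steps and of flat walks that only add or only remove, since empty phases may be inserted. We use downward induction on the floor $e\le h$ of the piece.

Fix $e$ arc-disjoint paths from source to sink. No arc leads from a negative literal to a positive one, as $K$ is not touched. Each path therefore has at most one arc from a positive literal to a negative one. Mark the ends of these arcs. Reroute the walk through a maximal nested family of minimizers, which divides it into blocks. Set aside the first block, the last block and the at most $2e$ blocks that add a marked literal. No block has a minimizer strictly between its ends. So deleting the first and last steps of a block raises its floor, and induction applies.

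What remains is at most $2e+1$ stretches between minimizers $M\subseteq M'$ with no marked literal in $M'\setminus M$. Let $M''$ consist of $M$ and the negative literals of $M'$. A cut is minimum if and only if every arc leaving it lies on one of the paths and no arc entering it does. This holds for $M$ and $M'$, and hence for $M''$. Rerouting through $M''$ gives a flat walk that only removes, followed by one that only adds.
\end{proof}

\section{Hardness Results}\label{sec:hard}

In~\cite{MNRS}, an instance also includes a bound $\ell$ on the length of the sequence. We show that this version is hard for our parameter. The reduction combines the biclique gadget of~\cite{MNRS} with an encoding of cliques by small cuts like the one in~\cite{FGK}.

\begin{Theorem}
Deciding whether a reconfiguration sequence of length at most $\ell$ exists is \textup{\textsf{W[1]}}-hard when parameterized by the slack, even on bipartite graphs.
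\end{Theorem}

\begin{proof}
We reduce from finding a clique of size $q\ge2$ in a graph $(V,E)$. Let $m=|V|+|E|$. Create an edge $xx'$ for each $x\in V\cup E$, and an edge $ve'$ whenever $v$ is an end of $e$. Add a set $H$ of $q+1$ vertices adjacent to every $v'$ with $v\in V$. Finally, add a disjoint biclique with sides $A,B$ of size $q+2$. The graph is bipartite, and its matching number is $m+q+2$. Set
\[S=V\cup E\cup H\cup A,\quad T=V\cup E\cup H\cup B,\quad k=|S|+q+1,\quad \ell=2q+6+4\Big(m-\tbinom q2\Big).\]
The slack is $2q+2$.

Given a clique, replace $e$ by $e'$ for each edge outside it, and then $v$ by $v'$ for each vertex outside it. Add $v'$ for the $q$ clique vertices and remove $H$. The cover now has size $|S|-1$. Add $B$, remove $A$ and undo the earlier steps. This takes $\ell$ steps.

Conversely, every sequence has a cover containing $A\cup B$. The rest $C$ of this cover has size at most $m+q$. Let $a$ be $|H\cap C|$ plus the number of pairs $\{x,x'\}$ contained in $C$. Then $a=|C|-m\le q$. So $C$ misses a vertex of $H$ and contains every $v'$ with $v\in V$. Let $c$ be the number of edges $e$ with $e'\notin C$. Each end $v$ of such an edge has $v,v'\in C$, so these edges span at most $q$ vertices. The sets $C$ and $S\setminus A$ differ in $q+1-a+2(m-c)\ge1+2(m-c)$ vertices, each of which is touched at least twice. The length is therefore at least $2q+6+4(m-c)$. If it is at most $\ell$, then $c\ge\binom q2$ and we have a clique.
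\end{proof}

\section{Monotone Sequences}\label{sec:mono}

In this section, $f$ is submodular on an $n$-element set $U$, and $f(\emptyset),f(U)\le h$. A set $Z$ is an \emph{obstruction} if no chain from $\emptyset$ to $U$ is exact on $Z$. We show that minimal obstructions are small, and then how to find one.

\subsection{Small Obstructions}

An \emph{$m$-sparse family} for $[X,Y]$ is a list of chains $P_j$ from $X$ to $Y$, together with sets $B_j$, such that $P_j$ is exact on $U\setminus B_j$ and each element lies in at most $m$ of the $B_j$.

\begin{Lemma}\label{lem:split}
Fix $h$, $m$ and a function $\nu$. Suppose that $|Y\setminus X|\ge2$ and that $[X,Y]$ has an $m$-sparse family that is sufficiently large in terms of $h$, $m$ and $\nu$. Then there are $m'$ and $X\subsetneq M\subsetneq Y$ such that both $[X,M]$ and $[M,Y]$ have $m'$-sparse families of size $\nu(m')$.
\end{Lemma}

\begin{proof}
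Assume that $X=\emptyset$ and $Y=U$, and that the conclusion fails. Let $P_j(u)$ be the first member of $P_j$ containing $u$, and $P_j^-(u)$ the last member avoiding $u$. Write $u\le_jv$ if $u\in P_j(v)$. An \emph{$r$-configuration} consists of a set $J$ of indices and elements $z,z'$ such that $z<_jz'$ for all $j\in J$ and, for every $r$-subset $a\subseteq J$, the interval
\begin{equation}\label{eq:interval}
\Big[\bigcap_{j\in a}P_j(z),\ \bigcup_{j\in a}P_j^-(z')\Big]
\end{equation}
has floor at most $h+1-r$. Any two elements are added in different steps by all but $2m$ of the chains, so there is a large $1$-configuration. There is no $(h+2)$-configuration with $|J|\ge h+2$. It therefore suffices to show that, for every $n'$, a sufficiently large $r$-configuration yields an $(r+1)$-configuration of size $n'$.

For each $a$, fix a minimizer $M_a$ of~\eqref{eq:interval}. It contains $z$ and avoids $z'$. Call $u\notin M_a$ \emph{early} for $(a,j)$ if $M_a$ is not a minimizer of $[P_j(u)\cap M_a,M_a]$. Call $u\in M_a$ \emph{late} for $(a,j)$ if $M_a$ is not a minimizer of $[M_a,M_a\cup P_j^-(u)]$.

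Let $W$ be the first member of $P_j$ such that $M_a$ minimizes $f$ on $[W\cap M_a,M_a]$. From $W$ onwards, taking the union with $M_a$ does not increase values. All elements outside $M_a$ in the member preceding $W$ are early. We thus obtain a chain from $M_a$ to $U$ that is exact on the elements that are neither early nor in $B_j$. Symmetrically, there is a chain from $\emptyset$ to $M_a$ that is exact on the elements that are neither late nor in $B_j$.

Let $m_1$ be large in terms of $r$ and $n'$, and let $m'=m+m_1$. Since $M_a$ does not satisfy the conclusion, either any $\nu(m')$ indices include $m_1$ that have a common early element for $a$, or the same holds for late elements. By Ramsey's theorem and symmetry, we may assume the former for every $a$.

Order the indices, and write $a<j$ if all members of $a$ precede $j$. Colour each $(r+m_1)$-set by whether its last $m_1$ indices have a common early element for its first $r$ indices. A large homogeneous set must have the colour ``yes''. Repeat this with the order reversed. In the resulting set, take a set $J_1$ of $m_1$ consecutive indices with $m_1$ further indices on each side. Every $r$-subset $a\subseteq J_1$ now has an element $u_a^+$ that is early for all $j\in J_1$ with $a<j$, and an element $u_a^-$ that is early for all $j\in J_1$ with $j<a$.

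Colour each $(2r+1)$-set $a<j<b$ in $J_1$ by which of $z,u_a^+,u_b^-$ comes first in $\le_j$, breaking ties arbitrarily. By the choice of $m_1$, there is a homogeneous set $a_0<J'<b_0$ with $|a_0|=|b_0|=r$ and $|J'|=n'$. Let $y$ be $z$, $u_{a_0}^+$ or $u_{b_0}^-$, according to the colour. Then $y\le_jz$ for all $j\in J'$. In the first two cases, every $(r+1)$-set $j<b$ in $J'$ also satisfies $y\le_ju_b^-$, so
\[P_j(y)\cap\bigcap_{i\in b}P_i(y)\ \subseteq\ P_j(u_b^-)\cap M_b.\]
As $u_b^-$ is early, some subset of $M_b$ contains the right-hand side and has value less than $f(M_b)$. Hence $(J',y,z')$ is an $(r+1)$-configuration. In the third case, use the sets $a<j$ and the elements $u_a^+$ instead.
\end{proof}

\begin{Theorem}\label{thm:helly}
Every minimal obstruction has at most $N(h)$ elements, for some function $N$.
\end{Theorem}

\begin{proof}
We claim that an interval $[X,Y]$ has an exact chain if it has an $m$-sparse family that is sufficiently large in terms of $h$ and $m$. We prove this for all $m$ by downward induction on the floor, which is at most $h$. By Proposition~\ref{prop:uncross}(1), we may assume that no minimizer lies strictly between $X$ and $Y$. The claim is trivial when $|Y\setminus X|\le1$.

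Suppose first that $X$ is the only minimizer. Call the interval \emph{reduced} if every $M$ with $X\subsetneq M\subsetneq Y$ that has an exact chain to $Y$ satisfies $f(M)>f(Y)$. We can always pass to a reduced interval, as follows. Among the sets $M\supsetneq X$ with an exact chain to $Y$, choose one that minimizes first $f(M)$ and then $|M|$. By Proposition~\ref{prop:uncross}(1), this $M$ minimizes $f$ on $[M,Y]$, and so $[X,M]$ inherits the family. The interval $[X,M]$ is reduced, and it suffices to find an exact chain for it.

For reduced intervals we use a second downward induction, on $f(Y)\le h$. Apply Lemma~\ref{lem:split}, with $\nu$ the maximum of the bounds supplied by the two inductions. The interval $[M,Y]$ has a higher floor, so it has an exact chain. Pass from $[X,M]$ to a reduced interval $[X,M']$. Then $M'$ has an exact chain to $Y$, so $f(M')>f(Y)$, and the second induction applies.

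The case where $Y$ is the only minimizer is symmetric. If both ends are minimizers, one application of Lemma~\ref{lem:split} leads to these two cases. This proves the claim.

Now let $Z$ be a minimal obstruction, and define $f_Z(X)=\min\{f(Y):Y\cap Z=X\}$ for $X\subseteq Z$. This function is submodular. By Proposition~\ref{prop:uncross}(2), it has no exact chain from $\emptyset$ to $Z$. For each $z\in Z$, it has a chain that is exact on $Z\setminus\{z\}$. These chains form a $1$-sparse family of size $|Z|$, so the claim bounds $|Z|$.
\end{proof}

\subsection{Finding a Chain or an Obstruction}

We first solve a weighted version approximately. We then obtain an exact answer by Clarkson's reweighting method~\cite{Clarkson}.

\begin{Lemma}\label{lem:approx}
Given nonnegative weights $\omega$ on $U$ and $\varepsilon>0$, a randomized algorithm finds, in time $F(h,\varepsilon)n^{O(1)}$, a chain from $\emptyset$ to $U$ and a set on which it is exact. With high probability, the weight of this set is within $\varepsilon\,\omega(U)$ of the largest possible over all chains.
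\end{Lemma}

\begin{proof}
Let $\eta=\varepsilon/(4h+4)$. We describe a recursion on intervals in which each level raises the floor and loses at most a $4\eta$ fraction of the total weight. Its depth is at most $h+1$.

Divide the current interval at a maximal nested family of minimizers. By Proposition~\ref{prop:uncross}(1), nothing is lost by treating the resulting blocks separately. A block of weight zero is crossed in one step. For any other block $[X,Y]$, scale the weights so that $\omega(Y\setminus X)=1$, and consider an optimal chain, exact on $Z\subseteq Y\setminus X$. In the order given by this chain, let $Z_1$ and $Z_2$ be the shortest initial and final segments of $Z$ of weight at least $\eta$. If they do not exist or they intersect, some element has weight at least $\omega(Z)-2\eta$. The one-step chain, which is exact on a heaviest element, is then good enough.

Otherwise, guess $v\in Z_1$ and $w\in Z_2$. Let $X^*$ be the first member of the chain containing $v$, and $Y^*$ the last member avoiding $w$. Start with $B=\{w\}$, and let $X'$ be the least minimizer of $[X\cup\{v\},Y\setminus B]$. While $\omega(X'\setminus X^*)>\eta$, guess an element of $X'\setminus X^*$, add it to $B$ and recompute $X'$. Each round raises $f(X')$, which is at most $f(X^*)\le h$, so there are at most $h$ rounds. Since $X'$ minimizes $f$ on $[X\cup\{v\},X']$, taking unions with $X'$ does not increase values from $X^*$ onwards.

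In the same way, with at most $h$ further guesses, find $Y'\supseteq X'$ that minimizes $f$ on $[Y',Y\setminus\{w\}]$ and satisfies $f(Y')\le h$ and $\omega((Y^*\cup X')\setminus Y')\le\eta$. Take the sets $(W\cup X')\cap Y'$ for the members $W$ between $X^*$ and $Y^*$, together with $X'$ and $Y'$. They form a chain from $X'$ to $Y'$ that is exact on $Z\cap(Y^*\setminus X^*)\cap(Y'\setminus X')$. This set has weight at least $\omega(Z)-\omega(v)-\omega(w)-4\eta$. Recurse on $[X',Y']$, whose floor is higher. Then add the steps from $X$ to $X'$ and from $Y'$ to $Y$, and add $v$ and $w$ to the returned set.

We guess the two numbers of rounds uniformly and draw each guessed element according to $\omega$. Trials that do not produce sets $X'\subseteq Y'$ of value at most $h$ are abandoned. All guesses are right with probability at least $\eta^{2h+2}/(h+1)^2$. So it suffices to keep the best of the one-step chain and $C\log n$ trials, where $C=C(h,\varepsilon)$. The blocks involve disjoint sets of elements. The total time is therefore $(C\log n)^{h+1}n^{O(1)}$, which is at most $F(h,\varepsilon)n^{O(1)}$.
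\end{proof}

\begin{Theorem}\label{thm:chain}
In expected time $F(h)n^{O(1)}$, we can find either an exact chain from $\emptyset$ to $U$ or an obstruction of size at most $N=N(h)$.
\end{Theorem}

\begin{proof}
To test whether a nonempty set $Z$ is an obstruction, give its elements weight one and all others weight zero. Run Lemma~\ref{lem:approx} with $\varepsilon=1/(3N)$. If the returned set misses more than an $\varepsilon$ fraction of the weight, answer yes; this is right with high probability. Otherwise, double the weights of the missed elements and repeat. If $Z$ contains a minimal obstruction, each round doubles the weight of one of its at most $N$ elements. After $r$ rounds we then have $2^{r/N}\le ne^{r/(3N)}$, so $r\le3N\ln n$. After more rounds than this, we can safely answer no.

If $U$ is an obstruction, delete elements one at a time to reach a minimal one. Otherwise, build an exact chain one element at a time, by applying the test to the intervals $[X\cup\{v\},U]$. A chain can be verified directly. An obstruction $Z$ of size at most $N$ can be verified by tabulating $f_Z$. If verification fails, we start again.
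\end{proof}

\section{\textsf{FPT} Algorithms}\label{sec:fpt}

We return to formulas, and let $n$ denote the input size.

\subsection{Zigzags with Few Phases}\label{sec:few}

Call a clause $\neg u\vee\neg v$ a \emph{conflict} and a clause $\neg u\vee v$ an \emph{implication}. Let $g(X)$ count the implications and unit clauses violated by $X$. Then
\[g(X)+g(Y)-g(X\cap Y)-g(X\cup Y)\]
is the number of implications with one variable in $X\setminus Y$ and the other in $Y\setminus X$. In particular, $g$ is submodular. Call $X$ \emph{$A$-optimal} if it minimizes $g$ among the sets with the same trace on $A$. The identity immediately gives the following instance of Topkis's monotonicity principle~\cite{Topkis}.

\begin{Proposition}\label{prop:topkis}
If $X$ and $Y$ are $A$-optimal and $X\cap A\subseteq Y\cap A$, then $X\cap Y$ and $X\cup Y$ are $A$-optimal, and no implication joins $X\setminus Y$ to $Y\setminus X$.
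\end{Proposition}

Let $M_A(X)$ be the least $A$-optimal set with the same trace on $A$ as $X$. By the proposition, $M_A(X)\subseteq M_A(Y)$ whenever $X\cap A\subseteq Y\cap A$. Two sets are \emph{$A$-compatible} if every conflict with one variable in the first and the other in the second lies inside $A$. A set is \emph{$A$-clean} if it is $A$-compatible with itself.

We measure how much of the energy of $X$ is explained by its trace on $Z$ by
\[\pi_Z(X)=g(M_Z(X))+(\text{number of conflicts inside }X\cap Z).\]
Both terms are nondecreasing in $Z$, and $\pi_Z(X)\le\en(X)$. Define $Z^+\supseteq Z$ as follows: for each $X\subseteq Z$ such that $M_Z(X)$ contains a conflict that is not inside $Z$, add the two variables of one such conflict.

\begin{Lemma}\label{lem:stable}
If $A\subseteq Z$ and $\pi_A(X)=\pi_{Z^+}(X)$, then $M_Z(X)$ is $A$-optimal and $A$-clean.
\end{Lemma}

\begin{proof}
Each term of $\pi$ has the same value for $A$, $Z$ and $Z^+$. Hence $M_Z(X)$ is $A$-optimal. Also $M_{Z^+}(X)$ is $Z$-optimal, so it contains $M_Z(X)$. If $M_Z(X)$ contained a conflict not inside $Z$, one such conflict would lie inside $Z^+$, and hence inside $X\cap Z^+$. This would increase the second term. So all conflicts of $M_Z(X)$ lie inside $X\cap Z$, and therefore inside $A$.
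\end{proof}

\begin{Definition}
Let $A\supseteq K$. A \emph{frame} is a sequence $Q_0,\dots,Q_L$ of $A$-optimal sets whose traces $\alpha_t$ on $A$ satisfy $\alpha_0\supseteq\alpha_1\subseteq\alpha_2\supseteq\cdots$, and in which each $Q_t$ with $t$ even is $A$-compatible with itself and with its neighbours in the sequence. Put $\tau_t(X)=X\cup Q_t$ for even $t$ and $\tau_t(X)=X\cap Q_t$ for odd $t$. For $Z\supseteq A$, a $Z$-zigzag \emph{obeys} the frame if every turning point $X_t$ has trace $\alpha_t$ on $A$ and agrees with $\tau_t(X_t)$ on $Z$.
\end{Definition}

A frame specifies variables that must be true at even turning points and variables that must be false at odd ones. The next lemma allows us to hold a variable still between two equal requirements.

Let $P_0^-=Q_0$. Let $P_0^+\supseteq Q_0$ be an $A$-optimal set with trace $\alpha_0$ that is $A$-compatible with $Q_0$. Let $R_L\supseteq Q_L$ be an $A$-optimal, $A$-clean set with trace $\alpha_L$. Define
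\[P_t^\pm=\tau_t(P_{t-1}^\pm),\qquad R_t=\tau_t(R_{t+1}).\]
To \emph{clamp} an assignment $X$ of phase $t$ is to replace it by
\[\big(X\cap(P_t^+\cup R_{t+1})\big)\cup\big(P_t^-\cap R_{t+1}\big).\]

\begin{Lemma}\label{lem:clamp}
If a $Z$-zigzag obeys the frame, then its clamped phases form a $Z$-zigzag with $L$ phases. Clamping preserves traces on $A$, and the two clamped copies of each inner turning point agree on $Z$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{prop:topkis}, the sets $P_t^-\subseteq P_t^+$ and $R_t$ are $A$-optimal with trace $\alpha_t$. By induction, $P_t^-$ and $P_t^+$ are $A$-compatible: at odd $t$ they shrink, and at even $t$ we add $Q_t$ to subsets of $Q_{t-1}$. In the same way, $R_t$ is $A$-clean.

Write $U=P_t^+\cup R_{t+1}$ and $D=P_t^-\cap R_{t+1}$. These sets are $A$-optimal and $A$-compatible, and the trace of $X$ on $A$ lies between their traces. Thus $g(X\cup U)\ge g(U)$ and $g(X\cap D)\ge g(D)$, and submodularity gives
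\[g((X\cap U)\cup D)\le g(X\cap U)\le g(X).\]
The trace on $A$ is unchanged, so the clauses inside $A$ are unaffected. These include all clauses with two positive literals. Any other newly violated conflict would join $D$ to $U$, which is impossible. Hence clamping does not increase the energy.

Finally, let $0<t<L$ and $v\in Z$. If $\tau_t$ prescribes the value of $v$, then $X_t$, $P_t^\pm$ and $R_t$ all have this value, and so do both clamped copies of $X_t$. Otherwise, $P_{t-1}^\pm$ and $R_t$ agree on $v$ with $P_t^\pm$ and $R_{t+1}$, respectively, so the two phases treat $v$ alike.
\end{proof}

\begin{Lemma}\label{lem:unfold}
Suppose that we are given a frame in which $S=Q_0$ and $T=Q_L$ are feasible, together with an ordering of $\alpha_t\triangle\alpha_{t+1}$ for each $t<L$. In expected time $F(h)(nL)^{O(1)}$, we can find one of the following:
\begin{enumerate}
\item[(1)] a concatenation of at most $L$ monotone walks from $S$ to $T$;
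\item[(2)] a set $B$ of at most $N(h)$ variables such that no $(A\cup B)$-zigzag from $S$ to $T$ obeys the frame and touches the variables of $A$ in the given orders.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $P_0^+=S$ and $R_L=T$, and write $P_t$ for $P_t^-=P_t^+$. Say that $v$ is \emph{prescribed at $t$} if $t\in\{0,L\}$ or $\tau_t$ prescribes its value. The prescribed value is its value in $Q_t$. An \emph{event} is a triple $(v,t,t')$ such that $t<t'$ are consecutive times at which $v$ is prescribed and the two values differ. It is \emph{open} in phases $t,\dots,t'-1$. The variables with an open event in phase $t$ are exactly those of $P_t\triangle R_{t+1}$. The events of the variables of $A$ are the triples $(v,t,t+1)$ with $v\in\alpha_t\triangle\alpha_{t+1}$.

Form a partial order on the events and on markers $m_1<\dots<m_{L-1}$. Put $m_t<(v,t,t')<m_{t'}$ whenever the markers exist, and order the events of $A$ within each phase as given. A down-set $D$ defines an assignment, obtained from $S$ by flipping each variable once for each of its events in $D$. Let $f(D)$ be the energy of this assignment, and let $f$ be infinite on all other sets. The down-sets with exactly $t$ markers correspond bijectively to the assignments in $[P_t\cap R_{t+1},P_t\cup R_{t+1}]$ that respect the given order on $A$.

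We claim that $f$ is submodular. By the usual telescoping argument, it suffices to show that
\[f(D)+f(D\cup\{e,e'\})\le f(D\cup\{e\})+f(D\cup\{e'\})\]
whenever $e\ne e'$ can each be added to the down-set $D$. If one of them is a marker, equality holds. Otherwise, they are events of distinct variables $u,v$, not both in $A$, that are open in the same phase $t$. Only clauses containing both variables matter, and these are implications or conflicts because $K\subseteq A$. For an implication, Proposition~\ref{prop:topkis} shows that $u$ and $v$ lie in the same one of $P_t\setminus R_{t+1}$ and $R_{t+1}\setminus P_t$. For a conflict, they lie in different ones, because $P_t$ and $R_{t+1}$ are $A$-clean. In both cases the clause is satisfied at $D$ and at $D\cup\{e,e'\}$. This proves the claim.

Apply Theorem~\ref{thm:chain} to $f$. An exact chain gives a walk from $S$ to $T$ that is monotone between consecutive markers. If we obtain an obstruction, let $B$ consist of the variables of its events. By Lemma~\ref{lem:clamp}, a zigzag as in (2) would give a sequence of down-sets of value at most $h$, from the empty one to the full one. Each step would change at most one element that is a marker or an event of a variable in $B$. By Proposition~\ref{prop:uncross}(2), this is impossible.
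\end{proof}

\begin{Theorem}\label{thm:phases}
Given feasible assignments $S,T$ and an even $L\ge2$, in expected time $F(h,L)n^{O(1)}$ we can find one of the following:
\begin{enumerate}
\item[(1)] a concatenation of at most $L$ monotone walks from $S$ to $T$;
\item[(2)] a set $Z$ of at most $F(h,L)$ variables such that no $Z$-zigzag with $L$ phases leads from $S$ to $T$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $A_0$ consist of $K$ and the variables of the clauses violated by $S$ or $T$. Then $S$ and $T$ are $A$-optimal and $A$-clean for every $A\supseteq A_0$.

Given $A=A_i$, try all traces $\alpha_0\supseteq\alpha_1\subseteq\cdots\subseteq\alpha_L$ with $\alpha_0=S\cap A$ and $\alpha_L=T\cap A$, and all orderings of their successive differences. Set $Q_0=S$ and $Q_L=T$, and set $Q_t=M_A(\alpha_t)$ for the other even $t$. Discard the choice if one of these sets is not $A$-clean. For odd $t$, let $Q_t$ be the greatest $A$-optimal set with trace $\alpha_t$ that is $A$-compatible with $Q_{t-1}$ and $Q_{t+1}$, and discard the choice if there is none. Compatibility merely forbids certain variables, so $Q_t$ can be found by minimizing $g$.

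Apply Lemma~\ref{lem:unfold} to every resulting frame and ordering. If some call returns a walk, we are done. Otherwise, let $Z_i$ be the union of $A_i$ and all the returned sets, and put $A_{i+1}=Z_i^+$. Finally, output $Z=A_{h(L+1)+1}$.

Suppose that a $Z$-zigzag with turning points $X_0=S,\dots,X_L=T$ exists. The sum $\sum_t\pi_{A_i}(X_t)$ is nondecreasing in $i$ and at most $h(L+1)$. So it has the same value for some $A=A_i$ and $A_{i+1}$. By Lemma~\ref{lem:stable}, the sets $Y_t=M_{Z_i}(X_t)$ are $A$-optimal and $A$-clean. They satisfy $S\supseteq Y_0\supseteq Y_1\subseteq\cdots\subseteq Y_L\subseteq T$.

Consider the choice of traces and orderings made by this zigzag. For inner even $t$ we have $Q_t\subseteq Y_t$, so $Q_t$ is $A$-clean. For odd $t$, the sets $Y_t$ and $Q_{t-1}$ lie in a common $A$-clean set, as do $Y_t$ and $Q_{t+1}$. So $Q_t$ exists and contains $Y_t$. The choice was therefore not discarded. Since $X_t$ and $Y_t$ agree on $Z_i$, our zigzag obeys the frame as a $Z_i$-zigzag. This contradicts the definition of $Z_i$.
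\end{proof}

\subsection{Bounding the Number of Phases}

We now show that a long walk always has a shortcut. The central step is that, among many short walks that touch the same variables, two must be close to each other. We would like to clamp these walks to a common frame. However, a walk may skip a change that all the others make, so we first repair such omissions.

Consider elementary zigzags with $L$ phases, indexed by an ordered set $J$, with turning points $x_t^i$. Let $V_i$ consist of the variables that occur in a clause violated by a turning point of zigzag $i$, or are touched in one of its one-step phases. Call the family \emph{uniform} if $\en(x_t^i)$ does not depend on $i$ and, for all $i$ and $t$, the assignments $x_t^j$ with $j<i$ agree on $V_i$, as do those with $j>i$.

\begin{Lemma}\label{lem:repair}
Every uniform family that is sufficiently large in terms of $h$ and $L$ has an index $j$, neither first nor last, with the following property. Let $c_t=\bigcap_{i\in J\setminus\{j\}}x_t^i$. Let $Z$ be any set such that, for each $t$, the $x_t^i$ with $i<j$ agree on $Z$, as do those with $i>j$. Then there are two $Z$-zigzags with $L$ phases whose turning points are, respectively,
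\[x_t^j\ow c_t\qquad\text{and}\qquad x_t^j\ow(c_0\cap\dots\cap c_t).\]
\end{Lemma}

\begin{proof}
Let $a$ and $b$ be the first and last indices, and let $a<j<b$. We will exclude a bounded number of values of $j$ below. Call a literal \emph{private} if it lies in $c_t\setminus x_t^j$ for some $t$. For $i\ne j$, one of $a,b$ lies on the same side of $i$ as $j$. By uniformity, the variable of a private literal is therefore not in $V_i$.

Let $q$ be an intersection of turning points of zigzags other than $j$. These turning points satisfy every clause on the variable of a private literal. Hence:
\begin{equation}\label{eq:closed}
\text{if $d\in q$ is private, then every clause containing $\neg d$ has a second literal, which lies in $q$.}
\end{equation}
Consequently, $\en(x\ow q)\le\en(x)$ whenever all literals of $q\setminus x$ are private.

Let $p_t$ denote $c_t$ for the first zigzag and $c_0\cap\dots\cap c_t$ for the second. Fix $t$ and put $p=p_t\cap p_{t+1}$. In both cases, $p=p_t\cap c_{t+1}=p_{t+1}\cap c_t$. We build phase $t$ in three parts:
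\[x_t^j\ow p_t\ \longrightarrow\ x_t^j\ow p\ \longrightarrow\ x_{t+1}^j\ow p\ \longrightarrow\ x_{t+1}^j\ow p_{t+1}.\]
For the middle part, apply $\ow\,p$ to phase $t$ of zigzag $j$. A literal of $p$ that is false during this phase is false at one of its ends. It is thus private, and feasibility is preserved. The first and last parts are symmetric under reversal of time, so we treat the last.

Write $x=x_{t+1}^j$ and $e=\en(x)$. Jump from $x\ow p$ to $x\ow(p_{t+1}\cap x_t^a\cap x_t^b)$, which is feasible and has the same trace on $Z$. It remains to pass from $y=x\ow(q\cap x_t^i)$ to $x\ow q$, first for $(i,q)=(a,\,p_{t+1}\cap x_t^b)$ and then for $(i,q)=(b,\,p_{t+1})$. Note that $\en(y)\le e$. The literals to be made true form the set $D=q\setminus(x\cup x_t^i)$. They are private and lie in $W=x_{t+1}^i\setminus x_t^i$. If phase $t$ of zigzag $i$ has at most one step, $D$ is therefore empty. Otherwise, this phase is flat, and we fix a flow of value $e$ in its network, independently of $j$.

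\medskip\noindent\emph{Claim. For all but a bounded number of $j$, every flow arc $u\to d$ with $d\in D$ and $u\notin D$ has $u\in y$.}

\smallskip
Define $\hat q$ in the same way as $q$, but with $\{a,b\}$ in place of $J\setminus\{j\}$. Then $q\subseteq\hat q$, and $\hat q$ does not depend on $j$. An arc from $\hat q$ to a literal outside $\hat q$ is a clause violated by a turning point of $a$ or $b$. So the flow paths have at most $h+2h(L+1)$ maximal subpaths inside $\hat q$. On each of them, take the first literal, if any, that is false in $x_{t+1}^{j'}$ for exactly one $j'\in J$, and exclude this $j'$.

If $j$ is not excluded, then $d$ is preceded on its subpath by a literal of $x$. In particular, $u$ lies on this subpath. Suppose that $u\notin x$. Take the last literal of $x$ before $u$ on the subpath, and let $w$ be the next literal. The arc between them is a clause violated by $x$, so the variable of $w$ lies in $V_j$. As $w\in\hat q$, uniformity gives $w\in q$, and so $w$ is private. Applying~\eqref{eq:closed} repeatedly along the subpath shows that $u\in q\setminus x$. Since $u\in W$, this means that $u\in D$, a contradiction. Hence $u\in x$. As $u$ and $q$ both lie in $x_{t+1}^i$, we get $u\in y$. This proves the claim.

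\medskip
Now make the literals of $D$ true in the order used by zigzag $i$. Suppose that this zigzag has so far made $M\subseteq W$ true. Its current energy is $e$, plus the number of non-flow arcs leaving $M\cup\{\text{source}\}$, plus the number of flow arcs entering this set. These two numbers therefore sum to at most $h-e$. Let $\beta$ count the flow arcs that enter $M\cap D$ from outside $D$. By conservation of flow on $M\cap D$, at most $h-e+\beta$ arcs lead from $M\cap D$ to $D\setminus M$.

By~\eqref{eq:closed}, these arcs are the only clauses that $y\ow(M\cap D)$ violates and $y$ does not. By the claim, the $\beta$ entering arcs are clauses that $y$ violates and $y\ow(M\cap D)$ satisfies. Thus $\en(y\ow(M\cap D))\le\en(y)+h-e\le h$.

All these steps go in the direction of phase $t$. We use the claim at most $8L$ times, so a suitable $j$ exists.
\end{proof}

\begin{Lemma}\label{lem:close}
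For all $h$ and $L_0$ there are $N_0$ and $L_1$ with the following property. Consider $N_0$ walks, each a concatenation of at most $L_0$ monotone walks. Suppose that every variable is either touched by all of them or has the same constant value in all of them. Then the last assignments of two of the walks are at distance at most $L_1$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:elementary}, we may assume that the walks are elementary zigzags with $L$ phases, where $L$ depends only on $h$ and $L_0$. Write $X_t^i$, or $x_t^i$, for their turning points. Set $L_1=6L$ and suppose that the conclusion fails. For each pair $j<j'$, Theorem~\ref{thm:phases} gives a set $Z_{jj'}$ of bounded size such that no $Z_{jj'}$-zigzag with $6L$ phases joins $X_L^j$ to $X_L^{j'}$. We will construct such a zigzag for some pair.

\medskip\noindent\emph{Choosing the pair.}
For a set $I$ of indices, define $Z(I)$ recursively. It is the union of $K$, of the sets $Z(I')^+$ for $I'\subsetneq I$, of $V_i$ if $I=\{i\}$, and of $Z_{jj'}$ if $I=\{j,j'\}$. Its size is bounded in terms of $h$, $L$ and $|I|$. Fix an enumeration of each $Z(I)$, and let $\rho=3h(L+1)+3$. By Ramsey's theorem, we may pass to a large subfamily in which $\en(X_t^i)$ does not depend on $i$ and the following holds.
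\begin{quote}
For $|I|\le2\rho$ and $i\notin I$, the number $\pi_{Z(I)}(X_t^i)$ and the list of values of $X_t^i$ on $Z(I)$ depend only on $t$ and on the numbers of elements of $I$ below and above $i$.
\end{quote}
In particular, the subfamily is uniform. Set aside its first $\rho$ and last $\rho$ indices, and split the others into two large blocks $J<J'$. Lemma~\ref{lem:repair} gives indices $j\in J$ and $j'\in J'$.

Let $I_r$ consist of the first $r$ and last $r$ indices. The sum $\sum_t\pi_{Z(I_r)}(X_t^i)$ is the same for all $i\in J\cup J'$. It is nondecreasing in $r$ and at most $h(L+1)$, so it has the same value for $r$ and $r+3$, for some $r\le\rho-3$. Put
\[A=Z(I_r),\qquad Z=Z(I_r\cup\{j,j'\})\supseteq Z_{jj'}.\]
For $i\in(J\cup J')\setminus\{j,j'\}$, the set $I_r\cup\{j,j'\}$ has a proper superset $I\not\ni i$ with exactly $r+3$ elements on each side of $i$. Since $Z^+\subseteq Z(I)$, we obtain $\pi_A(X_t^i)=\pi_{Z^+}(X_t^i)$ for all $t$. By Lemma~\ref{lem:stable}, the sets $M_Z(X_t^i)$ are $A$-optimal and $A$-clean.

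\medskip\noindent\emph{Joining the pair.}
Let $a$ and $b$ be the first and last indices of $J$. Put $Y_t=M_Z(X_t^a)$ and $Y_t'=M_Z(X_t^b)$. These two sets agree on $A$, and both sequences alternately decrease and increase. Hence
\[Q_t=Y_t\cap Y_t'\quad(t\text{ even}),\qquad Q_t=Y_t\cup Y_t'\quad(t\text{ odd})\]
is a frame. Three $Z$-zigzags obey it: zigzag $a$, zigzag $b$, and the one with turning points $x_t^j\ow c_t$. Indeed, whenever $x_t^a$ and $x_t^b$ agree on a variable of $Z$, their common literal lies in $c_t$.

Clamp all three, using $P_0^+=Y_0\cup Y_0'$ and $R_L=P_L^-$. Their initial traces on $Z$ lie between those of $P_0^-$ and $P_0^+$, and so do not change. We claim that all three now end with the trace of $R_L$ on $Z$.

Let $v\in Z$. Zigzags $a$ and $b$ agree on $v$ at some turning point. This is clear if $v$ is constant. Otherwise, zigzag $a$ touches $v$ in some phase, during which zigzag $b$ cannot move $v$ in the opposite direction, so they agree just before or just after that phase. Passing to an adjacent turning point if necessary, we see that some $\tau_t$ prescribes $v$. Thus $P_L^-$ and $P_L^+$ agree on $v$. If $v\in Q_L$, then $v$ is true at the end of all three clamped zigzags. If not, $P_{L-1}^-$, $P_{L-1}^+$ and $R_L$ agree on $v$, and clamping imposes this value. This proves the claim.

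The second zigzag of Lemma~\ref{lem:repair} starts at $x_0^j\ow c_0$. It ends at $x_L^j$, because $c_0\cap\dots\cap c_L$ contains only literals that are constant in all the walks. Follow it backwards, then follow the clamped zigzag for $j$, and then the clamped zigzag $b$ backwards. This gives a $Z$-zigzag with $3L$ phases from $X_L^j$ to $X_0^b$. In the same way, there is one from $X_L^{j'}$ to $X_0^{a'}$, where $a'$ is the first index of $J'$. Both $b$ and $a'$ lie between $j$ and $j'$, so $X_0^b$ and $X_0^{a'}$ agree on $Z$. We obtain a $Z$-zigzag with $6L$ phases from $X_L^j$ to $X_L^{j'}$, a contradiction.
\end{proof}

Different parts of a long walk need not touch the same variables. To apply Lemma~\ref{lem:close}, we make the variables that change slowly constant.

\begin{Theorem}\label{thm:diameter}
If two feasible assignments are joined by a walk, then their distance is bounded in terms of $h$.
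\end{Theorem}

\begin{proof}
Suppose that $x_0,x_1,\dots$ is a sufficiently long sequence with $\dist(x_i,x_{i'})=|i-i'|$. We apply Proposition~\ref{prop:scales} twice, with functions $F_1$ and $F_2$ specified below.

\medskip\noindent\emph{Choosing the scales.}
First assign to a range $I$ the least energy of an assignment within distance $|I|$ of $\{x_i:i\in I\}$. After renumbering, we obtain $r$ and $e$ with two properties. Each $x_i$ with $0\le i<F_1(r)$ is within distance $2r$ of an assignment $z_i$ of energy $e$. Moreover,
\begin{equation}\label{eq:ground}
\text{every assignment within distance $F_1(r)$ of $x_0$ has energy at least $e$.}
\end{equation}
Join each $z_i$ to $z_{i+1}$ by at most $4r+1$ monotone walks. For a range $I$, let $\mathcal W_I$ be the resulting walk through the $z_i$ with $i\in I$, and let $c(I)$ be the set of literals that are true throughout it. Define
\[\varphi(I)=\min\{\delta(p): c(I)\subseteq p\subseteq x\text{ for some assignment $x$ on }\mathcal W_I\}.\]
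This value is at most $2h$ and does not decrease on subranges. A second application gives $r'$ and a range $I$ of size $F_2(r')$, all of whose subranges of size $r'$ have the value $\varphi=\varphi(I)$.

Let $N_0$ and $L_1$ be given by Lemma~\ref{lem:close} for $L_0=(4r+1)r'$. We choose $F_2$, depending on $r$, so that $I$ contains subranges $I_1,\dots,I_{N_0}$ of size $r'$ whose last indices are pairwise more than $L_1+2N_0+4r$ apart. The second application needs only the first $n_2$ indices, where $n_2$ depends on $h$ and $r$. So $r'$ and $N_0$ are bounded in terms of $h$ and $r$, and we can choose $F_1$ so that
\[F_1(r)\ge N_0+2(4r+1)n_2+2r.\]

Let $p_j$ attain $\varphi(I_j)$. For every assignment $x\supseteq c(I)$, the set $x\cap p_j$ is eligible in the definition of $\varphi(I)$. Together with Proposition~\ref{prop:overwrite}, this gives
\begin{equation}\label{eq:safe}
0\le\delta(x\cap p_j)-\varphi\le\en(x)-\en(x\ow p_j).
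\end{equation}
Let $\sigma(x)=(\cdots(x\ow p_1)\cdots)\ow p_{N_0}$. By~\eqref{eq:safe}, $\sigma$ maps each $\mathcal W_{I_j}$ to a walk, which is again a concatenation of at most $L_0$ monotone walks. A variable occurring in one of $p_1,\dots,p_{N_0}$ has the same constant value in all these images. Every other variable is touched by each image, since $c(I_j)\subseteq p_j$. By Lemma~\ref{lem:close}, two of the last indices $i,i'$ satisfy $\dist(\sigma(z_i),\sigma(z_{i'}))\le L_1$. We reach a contradiction once we show that $\dist(z_i,\sigma(z_i))\le N_0$ for all $i\in I$.

\medskip\noindent\emph{Moving the slow variables.}
We apply $p_1,\dots,p_{N_0}$ one at a time. Suppose that $y$ has energy $e$ and has been reached from $z_i$ by fewer than $N_0$ monotone walks on which $c(I)$ stays true. Let $p=p_j$. It suffices to show that $y\ow p$ has energy $e$ and is reachable from $y$ by one monotone walk.

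Walk back from $y$ to $z_i$, and then along $\mathcal W_I$ to an assignment containing $p$. By~\eqref{eq:safe}, applying $\ow\,p$ to this walk gives another walk with the same last assignment. By the choice of $F_1$, the new walk stays within distance $F_1(r)$ of $x_0$. Hence~\eqref{eq:ground} and~\eqref{eq:safe} give
\[\delta(x\cap p)-\varphi\le\en(x)-e\]
for every $x$ on the original walk. In particular, $\delta(y\cap p)=\varphi$ and $\en(y\ow p)=e$.

For $M\subseteq p\setminus y$, define $\psi(M)=e+\delta((y\cap p)\cup M)-\varphi$. This function is submodular, and Proposition~\ref{prop:overwrite} gives $\en(y\ow M)\le\psi(M)$. For $x$ on the original walk, we have $\delta(x\cap y\cap p)\ge\varphi$, and therefore
\[\psi((x\cap p)\setminus y)\le e+\delta(x\cap p)+\delta(y\cap p)-\delta(x\cap y\cap p)-\varphi\le\en(x)\le h.\]
The sets $(x\cap p)\setminus y$ lead from $\emptyset$ to $p\setminus y$, changing by at most one element at a time. By Proposition~\ref{prop:uncross}(2), $\psi$ has an exact chain. This chain gives a monotone walk from $y$ to $y\ow p$.
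\end{proof}

\subsection{\textsf{FPT} Algorithm for General Graphs}

\begin{Theorem}\label{thm:sat}
There are a computable function $F$ and a zero-error randomized algorithm with expected running time $F(h)n^{O(1)}$ for the following problem: given a 2-CNF formula and two assignments that violate at most $h$ clauses, decide whether they are joined by single flips through such assignments. If they are, the algorithm returns a sequence that flips each variable at most $F(h)$ times.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:diameter} and Lemma~\ref{lem:elementary}, there is an $L=L(h)$ such that any two connected assignments are joined by a zigzag with $L$ phases. Apply Theorem~\ref{thm:phases} with this $L$. Its first outcome is a walk that touches each variable at most $L$ times. Its second outcome shows that there is no walk, because a zigzag is a $Z$-zigzag for every $Z$.
\end{proof}

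Combining this with Proposition~\ref{prop:formula} gives our main result.

\begin{Theorem}\label{thm:main}
There is a computable function $F$ such that vertex cover reconfiguration on $n$-vertex graphs can be solved by a zero-error randomized algorithm in expected time $F(k-\lp(G))\cdot n^{O(1)}$. For a yes-instance, the algorithm returns a sequence that touches each vertex at most $F(k-\lp(G))$ times. In particular, every component of the reconfiguration graph has diameter at most $F(k-\lp(G))\cdot n$.
\end{Theorem}

The same conclusions hold for the larger parameter $k-\mm(G)$. On bipartite graphs, and more generally on K\H{o}nig graphs, they hold for the parameter $k-\vc(G)$. Token jumping between independent sets of size $t$ is equivalent to VCR with $k=n-t+1$~\cite{KMM}. So on graphs with a perfect matching, we also obtain a randomized fixed-parameter algorithm for token jumping with parameter $n/2-t$.

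\section{Conclusions}

Like Vertex Cover itself, VCR is tractable above the linear programming bound, and for bounded slack the components of its reconfiguration graph have linear diameter. Under standard assumptions, the algorithm cannot be extended to shortest sequences, and $\lp(G)$ cannot be replaced by $\vc(G)$ on general graphs. Three questions remain open. Can the algorithm be derandomized? Randomness is used only in Lemma~\ref{lem:approx}. Is the number of times a vertex must be touched polynomial in the slack? Finally, does tractability extend to the higher bound $2\,\lp(G)-\mm(G)$, as it does for the search problem~\cite{GP}?

\end{document}
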